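\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\st}{\mathsf t}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\far}{X_{\rm far}}
\newcommand{\Ep}{E_{\rm per}}

\begin{document}
\title{A bending-torsion theory for nanowires as a $\Gamma$-limit of Kohn--Sham density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
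\maketitle

\begin{abstract}
We derive Kirchhoff's theory of inextensible rods from a quantum mechanical model. We consider the Kohn--Sham energy of a ring made of $N$ cells of a periodic insulating nanowire, either in the local density approximation or without exchange and correlation. The nuclei may be point charges, and the Coulomb interaction is neither screened nor truncated. If the straight wire is stable, then the rescaled energy $\Gamma$-converges, in a neighbourhood whose size does not depend on $N$, to a bending-torsion functional. Its stiffness is given by a linear response problem. We also characterize stability. In particular, a wire with a transverse dipole moment is never stable, because twisting lowers its energy by an amount of order at least $N^{-1}\log N$.
\end{abstract}

\section{Introduction}

Nanowires and nanotubes that are only a few atoms thick are commonly modelled as elastic rods. In Kirchhoff's theory, a rod of unit length is described by a curve $\tilde y$ and a frame $R\in{\rm SO}(3)$ with $\tilde y'=Re_1$. Its energy is
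\begin{equation}\label{eq:K}
\frac12\int_0^1Q(R^TR')\,dt,\qquad
R^TR'=\begin{pmatrix}0&-\kappa_2&-\kappa_3\\ \kappa_2&0&-\tau\\ \kappa_3&\tau&0\end{pmatrix},
\end{equation}
where $Q$ is a quadratic form in the curvatures $\kappa_2,\kappa_3$ and the torsion $\tau$. For so thin a body, $Q$ cannot be inferred from bulk moduli. It is computed from Kohn--Sham density functional theory, see e.g.\ \cite{BS16,SS26}. This presupposes that \eqref{eq:K} describes the quantum model at large scales.

Kirchhoff's theory was obtained from three-dimensional elasticity by $\Gamma$-convergence in \cite{MM03}, using the rigidity estimate of \cite{FJM02}. Following the programme of Friesecke and James \cite{FJ00} and the plate theory of \cite{Sch06}, Schmidt and Zeman \cite{SZ} derived it from atomistic models, including rods with a fixed number of atomic fibres. They later added fracture \cite{SZ2}. In these works the atoms interact through classical short-range energies, and in \cite{SZ} each cell energy is assumed to be minimal in the reference state. General stability criteria for classical models of such structures are given in \cite{SSt}.

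For models with electrons, the known continuum limits concern bulk crystals under a prescribed smooth deformation. We mention \cite{BLL02} for Thomas--Fermi--von Weizs\"acker theory, the Cauchy--Born rule of E and Lu \cite{EL13} for the Kohn--Sham equation, and the survey \cite{GLO}. Periodic wires in the reduced Hartree--Fock model were constructed by Cao \cite{Cao}. The leading order electrostatic energy of prescribed dipoles on a helix was found in \cite{JBD}. Bending is a much smaller effect: it changes the energy of $N$ cells by a total of order $1/N$, while the rotations are large. To our knowledge, no rod or plate theory has been derived from an electronic structure model.

We study the Born--Oppenheimer energy $E_N(y)$ that results from minimizing
\[
\Tr\bigl((-\Delta+v_y)\gamma\bigr)+\tfrac12D(\rho_\gamma-m_y)+\int_{\R^3}f(\rho_\gamma)
\]
over density matrices $\gamma$. Here $y$ lists the positions of the nuclei of a closed, possibly knotted, wire with $N$ cells, $m_y$ and $v_y$ describe the nuclei, $D$ is the Coulomb energy, and $f$ accounts for exchange and correlation. The choice $f=0$ is the reduced Hartree--Fock model. We assume that the straight wire is an insulator whose electrons are stable when the nuclei are held fixed. The second condition is automatic if $f=0$. Let $\Ep$ be the energy per cell of the straight wire and $p$ its transverse dipole moment. There are two cases.
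\begin{enumerate}
\item If $p=0$, then $E_N$ has a second order expansion in the discrete strain, uniformly in $N$. Its coefficients are a force vector $F$ and a continuous stiffness matrix $\sQ(k)$ on the Brillouin zone (Theorem~\ref{thm:exp}). If $F=0$ and $\sQ(k)>0$, then $N(E_N-N\Ep)$ $\Gamma$-converges to a functional of the form \eqref{eq:K}. This is our main result, Theorem~\ref{thm:Gamma}. No ansatz is made for the nuclei or for the orbitals.
\item If $p\ne0$, then $N(E_N-N\Ep)\to-\infty$ on suitably twisted circles, whatever the short-range forces are (Theorem~\ref{thm:polar}). No Kirchhoff theory about the straight state exists.
\end{enumerate}
Moreover, the conditions $p=0$, $F=0$, $\sQ>0$ hold if and only if the excess energy controls the strain (Theorem~\ref{thm:nec}).

The results are local, since a real wire can break, collapse or stick to itself. We require that the sum of the squared strains be below a small constant independent of $N$, and that distant parts of the wire stay apart. In the bending regime this sum is of order $1/N$. If $f\neq0$, the functional need not be convex, and we follow the electronic branch of the straight wire, as in \cite{EL13}. If $f=0$, we use the true ground state energy. Metals and free ends are not treated.

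The proof pulls the electrons back to a straight supercell, so that the deformation becomes a perturbation of the metric. This device is used in computational physics \cite{HWRV,Ste}. The idea of keeping the map rigid near the nuclei goes back to \cite{Hun}. Because the electric field decays slowly, the map must be defined far from the wire. We achieve this by averaging the frames on a scale equal to the distance from the axis. The spectral gap then serves twice. It makes the change of the density matrix small in the Hilbert--Schmidt norm, by an inequality from \cite{BBHS,CDL}. It also makes the induced charge a divergence, so that only the dipole kernel remains. This kernel is summable along a wire, as was exploited in \cite{JBD}.

Section~\ref{sec:not} introduces the model. Nonpolar wires are treated in Section~\ref{sec:np}, and polar wires in Section~\ref{sec:pol}.

\section{Notation, model assumptions}\label{sec:not}

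\subsection{Basics}

We write $x=(x_1,x')\in\R\times\R^2$ and $r=r(x)=(1+|x'|^2)^{1/2}$. The unit cell is $\Sigma=(-\frac12,\frac12]\times\R^2$. The supercell is $X_N=(\R/N\Z)\times\R^2$, and its wave numbers form the set $B_N=\frac{2\pi}N\Z/2\pi\Z$. For a sequence indexed by $\Z_N=\Z/N\Z$, we set $\hat s(k)=N^{-1/2}\sum_je^{-ikj}s_j$ and denote the $\ell^2$-norm by $\|s\|$. For a Hermitian matrix $\sQ$ we write $\sQ[z]=\bar z\cdot\sQ z$. The constants $c,C>0$ never depend on $N$ or on the configuration.

Let $\mathcal D\phi=(\phi,\nabla\phi)$. A real symmetric operator $\gamma=\sum\gamma_i|\phi_i\rangle\langle\phi_i|$ has the matrix density $\st_\gamma=\sum\gamma_i\,\mathcal D\phi_i\otimes\mathcal D\phi_i$. The upper left entry of $\st_\gamma$ is the density $\rho_\gamma$. For $\gamma\ge0$, on $\R^3$ or on $X_N$, Sobolev's inequality gives
\begin{equation}\label{eq:sob}
\|\rho_\gamma\|_{L^1\cap L^3}+\|\st_\gamma\|_{L^1}\le C\Tr\bigl((1-\Delta)\gamma\bigr).
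\end{equation}
We use the IMS formula $-\Delta=\chi(-\Delta)\chi+\tilde\chi(-\Delta)\tilde\chi-|\nabla\chi|^2-|\nabla\tilde\chi|^2$, which holds if $\chi^2+\tilde\chi^2=1$.

The unit of length is the period of the wire, so a coupling constant $\alpha>0$ appears in the Coulomb energy
\[
D(h)=\alpha\iint\frac{h(x)h(z)}{4\pi|x-z|}\,dx\,dz=\alpha\sup_{w\in C_c^\infty}\bigl(2\langle h,w\rangle-\|\nabla w\|_{L^2}^2\bigr).
\]
The last expression also defines the Coulomb energy $D_N$ on $X_N$. Both $D(\dv J)$ and $D_N(\dv J)$ are at most $\alpha\|J\|_{L^2}^2$, and $D(h)\le C\|h\|_{L^{6/5}}^2$.

\subsection{Quantum model}

The cell contains $M$ nuclei at points $x_a$, not all on one line. Fix $r_0>0$ such that the balls $B(x_a,4r_0)$ are disjoint and contained in $\Sigma$. Nucleus $a$ carries a smooth radial charge $m_a$ and a radial potential $v_a$, both supported in $B(0,r_0)$. We assume that $v_a+\mathsf z_a/|x|$ is bounded for some $\mathsf z_a\ge0$, and that $Z=\sum_a\int m_a$ is a positive integer. For positions $y=(y_{j,a})$, $j\in\Z_N$, let
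\[
m_y=\sum_{j,a}m_a(\cdot-y_{j,a}),\qquad v_y=\sum_{j,a}v_a(\cdot-y_{j,a}).
\]
The corresponding sums for the straight wire, with nuclei at $x_a+je_1$, $j\in\Z$, are called $m$ and $v$.

A \emph{state} is a real symmetric operator $0\le\gamma\le1$ on $L^2(\R^3)$ with $\Tr\gamma=NZ$ and finite kinetic energy. Its energy is
\begin{equation}\label{eq:KS}
\cE(y,\gamma)=\Tr\bigl((-\Delta+v_y)\gamma\bigr)+\tfrac12D(\rho_\gamma-m_y)+\int_{\R^3}f(\rho_\gamma)+E_{\rm cl}(y).
\end{equation}
The optional classical term $E_{\rm cl}$ is specified in Section~\ref{sec:ring} and may be zero. We assume
\begin{equation}\label{eq:f}
f\in C^1[0,\infty)\cap C^2(0,\infty),\qquad f(0)=f'(0)=0,\qquad|f''(t)|\le Ct^{-2/3}.
\end{equation}
This covers $f=0$ and the Dirac term $f(t)=-ct^{4/3}$.

\begin{rem}
Point nuclei of charge $Z_a=\int m_a$ correspond to $v_a=\alpha(m_a-Z_a\delta)*(4\pi|x|)^{-1}$. By Newton's theorem, \eqref{eq:KS} is then the all-electron functional up to a constant per cell. Doubly occupied orbitals are covered by rescaling $\alpha$, $m_a$ and $f$. Complex $\gamma$ give nothing new, since $\frac12(\gamma+\bar\gamma)$ has the same energy as $\gamma$.
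\end{rem}

Our first hypothesis says that the straight wire is a self-consistent insulator.
\begin{enumerate}
\item[(H1)] There are bounded functions $V$ and $\rho_0\ge0$, which are $1$-periodic in $x_1$ and tend to zero as $r\to\infty$, and a number $\mu<0$ outside the spectrum of
\[
H=-\Delta+v+V+f'(\rho_0),
\]
such that $\rho_0$ is the density of $\mathbf 1(H<\mu)$ and $-\Delta V=\alpha(\rho_0-m)$.
\end{enumerate}
The \emph{transverse dipole moment} is $p=\int_\Sigma x'(\rho_0-m)\,dx$. Let $H_k$ and $\mathcal D_k$ be the Bloch fibres of $H$ and $\mathcal D$ on $X_1$, obtained by replacing $\nabla$ with $\nabla+ike_1$. We also let $H$ act on $X_N$, where we write $P=\mathbf 1(H<\mu)$, $\st_N=\st_P$ and $\rho_N=\rho_P>0$. The matrix density of $\mathbf 1(H<\mu)$ on $\R^3$ is $\st_0$. Finally, $\langle V\rangle$ is the average of $V$ over $x_1$.

\begin{lemma}\label{lem:ref}
There is $\nu>0$ such that the following holds.
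\begin{enumerate}
\item[(i)] $H_k$ has exactly $Z$ eigenvalues $\lambda_{n,k}<\mu$. Locally in $k$, these and orthonormal eigenfunctions $\varphi_{n,k}$ can be chosen so that $k\mapsto\lambda_{n,k}$ and $k\mapsto e^{\nu r}\mathcal D_k\varphi_{n,k}\in L^\infty$ are smooth.
\item[(ii)] Let $\bar\lambda$ be the average of $\sum_n\lambda_{n,k}$ over $k$. For every $l$,
\[
|\st_N|\le Ce^{-2\nu r},\qquad|\st_N-\st_0|\le C_lN^{-l}e^{-2\nu r},\qquad|\Tr(HP)-N\bar\lambda|\le C_lN^{-l}.
\]
\item[(iii)] $\nabla V$ is bounded, and $V-\langle V\rangle$ and its gradient decay exponentially in $r$. For $l=0,1$ and $|x'|\ge1$,
\[
\nabla^l\Bigl(\langle V\rangle-\frac{\alpha\,p\cdot x'}{2\pi|x'|^2}\Bigr)=O(r^{-2-l}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $H_k$ form an analytic family with essential spectrum in $[0,\infty)$, and $\mu$ lies in their resolvent sets. So the number of eigenvalues below $\mu$ is finite and constant, and the eigenpairs can be chosen analytic \cite[Chapter VII]{Kato}. Since $\lambda_{n,k}<\mu<0$, Agmon's estimate \cite{Agm} applies to the eigenvalue equation and to its $k$-derivatives. It gives exponential decay at a common rate. Elliptic regularity turns this into weighted Lipschitz bounds. Near a nucleus one first divides by $e^{-\mathsf z_a|x-x_a|/2}$, which leads to an equation with bounded coefficients. Part (ii) is the convergence of Riemann sums of smooth periodic functions.

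The function $\langle V\rangle$ is a bounded solution of a planar Poisson equation with an exponentially decaying source. Hence the source has integral zero, which shows that the number of bands is $Z$. The multipole expansion gives the asymptotics of $\langle V\rangle$. The rest of $V$ decays exponentially, because $-\Delta\ge4\pi^2$ on functions with zero average in $x_1$.
\end{proof}

We next describe excitations of the supercell. Note that $c(1-\Delta)\le|H-\mu|\le C(1-\Delta)$ as forms on $X_N$. Let $(\psi_i,\lambda_i)$ be real orthonormal eigenpairs spanning $\operatorname{Ran}P$. An \emph{excitation} is a real operator $K=P^\perp KP$ such that, with $\phi_i=K\psi_i$,
\[
\|K\|_*^2:=\Tr\bigl(|H-\mu|(KK^*+K^*K)\bigr)=\sum_i\langle\phi_i,(H-\lambda_i)\phi_i\rangle<\infty .
\]
We write $\st_K$ and $\rho_K$ for the densities of $K+K^*$. Set
\[
\tilde\phi_i=(H-\lambda_i)^{-1}\phi_i,\qquad J_K=2\sum_i(\tilde\phi_i\nabla\psi_i-\psi_i\nabla\tilde\phi_i),
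\]
where the inverse is taken on $\operatorname{Ran}P^\perp$. Since $\psi_i\phi_i=\tilde\phi_i\Delta\psi_i-\psi_i\Delta\tilde\phi_i$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:ref} give
\begin{equation}\label{eq:JK}
\rho_K=\dv J_K,\qquad\rho_K^2\le4\rho_N\rho_{KK^*},\qquad
\|e^{\nu r}\st_K\|_{L^2}+\|e^{\nu r}J_K\|_{L^2}\le C\|K\|_*.
\end{equation}
Our second hypothesis is the stability of the electrons for fixed nuclei. It holds trivially if $f=0$.
\begin{enumerate}
\item[(H2)] For all large $N$ and all excitations $K$,
\[
\|K\|_*^2+\tfrac12D_N(\rho_K)+\tfrac12\int_{X_N}f''(\rho_N)\rho_K^2\ge c\|K\|_*^2 .
\]
\end{enumerate}
The next lemma is a version of an inequality from \cite{BBHS,CDL}.

\begin{lemma}\label{lem:Pi}
Let $0\le\Pi\le1$ be a real symmetric operator on $L^2(X_N)$ with $\Tr((1-\Delta)\Pi)<\infty$. Put $T=\Tr((H-\mu)(\Pi-P))$ and $K=P^\perp\Pi P$. Then $\|K\|_*^2\le T$ and
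\[
\|\st_\Pi-\st_N-\st_K\|_{L^1}+\|\rho_\Pi-\rho_N-\rho_K\|_{L^1\cap L^3}\le CT .
\]
Moreover, for every measurable $X\subset X_N$,
\[
\|\st_\Pi\|_{L^1(X)}+\|\rho_\Pi\|_{L^1\cap L^3(X)}\le CT+C\|e^{-2\nu r}\|_{L^1\cap L^3(X)} .
\]
\end{lemma}

\begin{proof}
Write $\Pi=P+K+K^*+S_+-S_-$ with $S_+=P^\perp\Pi P^\perp\ge0$ and $S_-=P-P\Pi P\ge0$. Then $T=\Tr(|H-\mu|(S_++S_-))$. The diagonal blocks of the inequality $\Pi^2\le\Pi$ give $KK^*\le S_+$ and $K^*K\le S_-$. Now apply \eqref{eq:sob} to $S_\pm$, and use $|\st_K|\le C(|\st_N|+|\st_{KK^*}|)$ and $|\rho_K|\le\rho_N+\rho_{KK^*}$.
\end{proof}

\subsection{Rings and their interpolation}\label{sec:ring}

Let $\mathbb U\subset(\R^3)^M$ be the orthogonal complement of the infinitesimal rigid motions of $(x_a)$. By the tubular neighbourhood theorem, a cell that is close to a rigid copy of $(x_a)$ has a unique representation
\[
y_{j,a}=\bar y_j+R_j(x_a+u_{j,a}),\qquad\bar y_j\in\R^3,\quad R_j\in{\rm SO}(3),\quad u_j\in\mathbb U\text{ small}.
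\]
We define the \emph{strain} $s_j=(A_j,b_j,u_j)\in\mathbb S:=\R^{3\times3}_{\rm skew}\times\R^3\times\mathbb U$ by
\begin{equation}\label{eq:rec}
R_{j+1}=R_je^{A_j},\qquad\bar y_{j+1}=\bar y_j+R_j(e_1+b_j),
\end{equation}
and regard all these sequences as $N$-periodic on $\Z$. The strain determines $y$ up to a rigid motion. The classical term in \eqref{eq:KS} is $E_{\rm cl}(y)=\sum_{j\in\Z_N}W_{\rm cell}(s_j,\dots,s_{j+j_0})$, with fixed $j_0$ and a function $W_{\rm cell}$ of class $C^2$.

Fix $\theta\in(0,\frac12]$ for the rest of the paper. For small $\delta>0$, the class of \emph{rings} $\cY_N(\delta)$ consists of all $y$ with
\begin{equation}\label{eq:Y}
\e:=\|s\|\le\delta,\qquad|\bar y_i-\bar y_j|\ge\theta\operatorname{dist}(i-j,N\Z)\quad\text{for all }i,j.
\end{equation}
The symbol $o(1)$ stands for a quantity that tends to zero with $\e$, uniformly in $N$, in $y$ and in the electronic state.

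We extend a ring to a map $\Phi\colon X_N\to\R^3$. Choose a smooth function $0\le\zeta\le1$ on $\R$ with $\zeta=1$ on $[-1,1]$ and support in $[-2,2]$. Choose also a smooth $0\le\zeta_0\le1$ on $\R^3$ with $\zeta_0=1$ on $B(0,2r_0)$ and support in $B(0,3r_0)$. Put
\[
\zeta_j=\sum_a\zeta_0(\cdot-x_a-je_1),\qquad
\omega_j=\zeta_j+\Bigl(1-\sum_i\zeta_i\Bigr)\frac{\zeta(2(x_1-j)/r)}{\sum_i\zeta(2(x_1-i)/r)} .
\]
The $\omega_j$ form a partition of unity. They are supported in $\{|x_1-j|\le r\}$ and satisfy $|\nabla^l\omega_j|\le Cr^{-1-l}$ for $l\le2$. With the rigid motions $G_j(x)=\bar y_j+R_j(x-je_1)$, define
\begin{equation}\label{eq:Phi}
\Phi=\sum_{j\in\Z}\omega_jG_j+\sum_{j\in\Z}\sum_a\zeta_0(\cdot-x_a-je_1)R_ju_{j,a}.
\end{equation}
On $B(x_a+je_1,2r_0)$, this is a rigid motion that sends the centre to $y_{j,a}$.

The strain seen from a point $x$ is measured by
\[
\sigma_0(x)=\sum_{i\in\Z}|s_i|\,\zeta\Bigl(\frac{x_1-i}{\Lambda r}\Bigr),\qquad
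\sigma(x)=\sum_{|i-x_1|\le2\Lambda r}|s_i|,
\]
where $\Lambda=\Lambda(\theta)\ge1$ is a large constant. Directly from the definitions and from Young's inequality,
\begin{equation}\label{eq:sigma}
\sigma_0\le\sigma\le Cr\e,\qquad|\nabla\sigma_0|\le C\sigma/r,\qquad\int_0^N\sigma^2\,dx_1\le Cr^2\e^2 .
\end{equation}
We set
\[
\eta=\e^{1/3},\qquad\Omega=\{\sigma_0<2\eta\},\qquad\far=\{\sigma_0\ge\eta/2\}.
\]
Let $\chi,\tilde\chi\ge0$ be fixed smooth functions of $\sigma_0/\eta$ with $\chi^2+\tilde\chi^2=1$, such that $\chi=1$ outside $\far$ and $\chi=0$ on $\{\sigma_0\ge\eta\}$. By \eqref{eq:sigma},
\begin{equation}\label{eq:chi}
|\nabla\chi|+|\nabla\tilde\chi|\le C\frac{\sigma}{\eta r}\le C\e^{2/3}.
\end{equation}
On $\far$ we have $\sigma/\eta\ge\frac12$ and $r\ge c\e^{-2/3}$. Therefore
\begin{equation}\label{eq:far}
\int_{\far}(\sigma/\eta)^2r^{-l}\,dx\le C_l\,\e^{2(l-2)/3}\qquad\text{for every real }l>4 .
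\end{equation}
In particular, exponentially decaying functions have $L^q(\far)$-norms smaller than any power of $\e$.

Define $g=\nabla\Phi^T\nabla\Phi$, $\fj=\det\nabla\Phi$ and $\fa=\fj g^{-1}$. Let $\fb$ be the symmetric $4\times4$ matrix field with
\[
\fb[\mathcal D\phi]=g^{-1}\bigl[\nabla\phi-\tfrac12\phi\nabla\log\fj\bigr]-|\nabla\phi|^2 .
\]

\begin{lemma}\label{lem:geo}
Let $\delta$ be small and $y\in\cY_N(\delta)$.
\begin{enumerate}
\item[(i)] $N\ge c\e^{-2}$, the set $\Omega$ is bounded, and $\Phi$ is a diffeomorphism from $\Omega$ onto its image. For $x\in\Omega$ with $|x_1-j|\le\frac12$ we have $|\nabla\Phi(x)-R_j|\le C\sigma_0(x)$.
\item[(ii)] On $\Omega$,
\[
\fj=1+\fj_1+\fj_2+O(\sigma_0^3),\quad\fa={\rm Id}+\fa_1+\fa_2+O(\sigma_0^3),\quad\fb=\fb_1+\fb_2+O(\sigma_0^3).
\]
The terms with index $l$ are defined on all of $X_N$. They are homogeneous polynomials of degree $l$ in the variables $s_i$, $|i-x_1|\le r$. Their coefficients are uniformly bounded, independent of $N$, and covariant under integer translations.
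\end{enumerate}
\end{lemma}

\begin{proof}
If $\sum_{j\in\Z_N}|s_j|$ were less than a suitable constant $c$, every increment $\bar y_{j+1}-\bar y_j$ would have a positive scalar product with $R_0e_1$, and the ring could not close. So $c\le\sum|s_j|\le\sqrt N\e$. It also follows that $\sigma_0\ge c$ where $r\ge N$. Hence $\Omega$ is bounded.

Let $|x_1-j|\le\frac12$. By \eqref{eq:rec}, $R_j^{-1}\nabla\Phi(x)$ and $R_j^{-1}\nabla^2\Phi(x)$ are entire functions of the $s_i$ with $|i-x_1|\le r$. At the origin they equal ${\rm Id}$ and $0$. On the complex ball $\sum|s_i|\le1$ they are bounded uniformly in $x$. Indeed, $|R_j^{-1}(G_i(x)-\bar y_j)|\le Cr$ for these $i$, and $\sum_i|\nabla^l\omega_i|\le Cr^{-l}$. Cauchy's estimates now give the bound on $\nabla\Phi$ and part (ii).

Suppose that $\Phi(x)=\Phi(z)$ with $x,z\in\Omega$ and $r(z)\le r(x)$. We have $|\Phi(x)-\bar y_j|\le Cr(x)$, and likewise for $z$, with $C$ independent of $\Lambda$. By \eqref{eq:Y}, we can choose representatives in $\R^3$ with $|x_1-z_1|\le Cr(x)/\theta$. If $\Lambda$ is large, all strains that enter $R_j^{-1}\nabla\Phi$ on the segment $[x,z]$ have indices within distance $\Lambda r(x)$ of $x_1$. Thus $|\nabla\Phi-R_j|\le C\sigma_0(x)\le\frac12$ on this segment, and $x=z$.
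\end{proof}

For a function $w$ on $\Omega$, let $w^\Phi=w\circ\Phi^{-1}$, extended by zero. Densities, vector fields and orbitals are transported by
\[
\Phi_\#h=(h/\fj)^\Phi,\qquad\Phi_\#J=(\fj^{-1}\nabla\Phi\,J)^\Phi,\qquad\sU\phi=(\fj^{-1/2}\phi)^\Phi .
\]
The map $\sU$ is an isometry in $L^2$. For objects with compact support in $\Omega$,
\begin{equation}\label{eq:pull}
\dv\Phi_\#J=\Phi_\#\dv J,\qquad\Delta w^\Phi=\Phi_\#\dv(\fa\nabla w),\qquad
\int|\nabla\sU\phi|^2=\int|\nabla\phi|^2+\fb[\mathcal D\phi].
\end{equation}
Since $\Phi$ is rigid near the nuclei, $m_y=\Phi_\#m$ and $v_y=v^\Phi$.

\subsection{Born--Oppenheimer energy}

Let $\bar\rho=(\chi^2\rho_N)^\Phi$ be the periodic density carried along the ring. For $y\in\cY_N(\delta)$ we define
\begin{equation}\label{eq:EN}
E_N(y)=\inf\bigl\{\cE(y,\gamma):\ \gamma\text{ is a state},\ \|\sqrt{\rho_\gamma}-\sqrt{\bar\rho}\|_{L^2}\le\delta_0\bigr\}.
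\end{equation}
If $f=0$, we take $\delta_0=\infty$, so that $E_N$ is the ground state energy. Otherwise $\delta_0>0$ is a sufficiently small constant, independent of $N$. In the setting of Theorem~\ref{thm:exp}, almost minimizing states turn out to lie at distance $O(\e)$, so the constraint is not active. The energy per cell of the straight wire is
\[
\Ep=\bar\lambda+\int_\Sigma\Bigl(-Vm-\frac1{2\alpha}|\nabla V|^2+f(\rho_0)-\rho_0f'(\rho_0)\Bigr)dx+W_{\rm cell}(0).
\]

\section{Resulting theory for nonpolar wires}\label{sec:np}

Throughout this section we assume (H1), (H2) and $p=0$. In particular, $|V|\le Cr^{-2}$ and $|\nabla V|\le Cr^{-3}$.

\subsection{Gamma-convergence}

\begin{thm}\label{thm:exp}
There are $F\in\mathbb S$ and a continuous $2\pi$-periodic family of Hermitian forms $\sQ(k)=\overline{\sQ(-k)}$ on the complexification of $\mathbb S$ such that
\begin{equation}\label{eq:exp}
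E_N(y)=N\Ep+\sum_{j\in\Z_N}F\cdot s_j+\frac12\sum_{k\in B_N}\sQ(k)[\hat s(k)]+o(\e^2)
\end{equation}
as $\e\to0$, uniformly in $N$ and $y\in\cY_N(\delta)$.
\end{thm}

The vector $F$ collects the forces and moments needed to hold the wire in its reference state. The matrix $\sQ(k)$ is the dynamical matrix, written in strain variables. Both are constructed in Section~\ref{sec:harm}, and neither depends on $\theta$ or $\delta_0$.

Let $\mathbb T=\R/\Z$ and $\theta(\tilde y)=\inf_{t\ne t'}|\tilde y(t)-\tilde y(t')|/\operatorname{dist}_{\mathbb T}(t,t')$. The admissible rods are
\[
\mathcal A=\bigl\{(\tilde y,R)\in H^2(\mathbb T;\R^3)\times H^1(\mathbb T;{\rm SO}(3)):\ \tilde y'=Re_1,\ \theta(\tilde y)\ge\theta\bigr\}.
\]
We say that rings $y^N$ converge to $(\tilde y,R)$ if the piecewise affine interpolants of $j/N\mapsto(\bar y^N_j/N,R^N_j)$ converge uniformly to $(\tilde y,R)$.

\begin{thm}\label{thm:Gamma}
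Suppose that $F=0$ and that $\sQ(k)$ is positive definite for every $k$. If $\delta$ is small, then
\begin{equation}\label{eq:coer}
E_N(y)-N\Ep\ge c\|s\|^2\qquad\text{for all }N\text{ and }y\in\cY_N(\delta).
\end{equation}
The functionals $N(E_N-N\Ep)$ on $\cY_N(\delta)$ $\Gamma$-converge to $E_{\rm rod}$ in the following sense.
\begin{enumerate}
\item[(i)] \textup{(compactness)} If $N(E_N(y^N)-N\Ep)\le C$, then after translations a subsequence converges to an element of $\mathcal A$.
\item[(ii)] \textup{(liminf inequality)} If $y^N\to(\tilde y,R)$, then
\[
E_{\rm rod}(\tilde y,R)\le\liminf_{N\to\infty}N\bigl(E_N(y^N)-N\Ep\bigr).
\]
\item[(iii)] \textup{(recovery sequence)} For every $(\tilde y,R)\in\mathcal A$ with $\theta(\tilde y)>\theta$ there are rings $y^N\to(\tilde y,R)$ with $N(E_N(y^N)-N\Ep)\to E_{\rm rod}(\tilde y,R)$.
\end{enumerate}
The limit functional is $+\infty$ outside $\mathcal A$, and on $\mathcal A$ it is
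\begin{equation}\label{eq:rel}
E_{\rm rod}(\tilde y,R)=\frac12\int_0^1Q^{\rm rel}(R^TR')\,dt,\qquad
Q^{\rm rel}(A)=\min_{b\in\R^3,\ u\in\mathbb U}\sQ(0)[(A,b,u)].
\end{equation}
\end{thm}

Since $\theta$ is arbitrary, every embedded closed rod is covered. The theorem also produces genuine local minimizers of the quantum energy.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm:Gamma}, suppose that $Q^{\rm rel}$ does not couple $\tau$ with $(\kappa_2,\kappa_3)$. Let $B$ be the smallest eigenvalue of $Q^{\rm rel}$ as a form in $(\kappa_2,\kappa_3)$. For large $N$, the minimum of $E_N$ on $\cY_N(\delta)$ is attained, and
\[
\min E_N=N\Ep+\frac{2\pi^2B}{N}+o\Bigl(\frac1N\Bigr).
\]
The minimizers are local minimizers with respect to all motions of the nuclei. Up to translations and subsequences, they converge to untwisted circles.
\end{cor}

\begin{rem}
Formula \eqref{eq:rel} is the counterpart of the cell formula in \cite{SZ}. Besides stretching and warping, it relaxes the electrons and their electric field, see \eqref{eq:Q} below.
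\end{rem}

\begin{rem}
We do not verify the hypotheses for a particular material. That is the task of a band structure and phonon computation. To see that they are compatible, take $f=0$ and identical deep bounded wells $v_a$, with $\int m_a=1$, placed symmetrically under $x'\mapsto-x'$. For small $\alpha$, a standard contraction argument gives (H1) with $p=0$. A linear plus a large quadratic term $W_{\rm cell}(s_j)$ then makes $F=0$ and $\sQ>0$. This example is not used below.
\end{rem}

\subsection{The harmonic problem}\label{sec:harm}

In this subsection, $s\in\mathbb S^N$ is arbitrary and need not come from a ring. For $l=1,2$, let $E_{{\rm cl},l}$ be the Taylor term of degree $l$ of $E_{\rm cl}$, and put
\[
L_l(s)=\int_{X_N}\Bigl(\fb_l:\st_0-\frac1{2\alpha}\fa_l[\nabla V]+\fj_l\bigl(f(\rho_0)-\rho_0f'(\rho_0)\bigr)\Bigr)dx+E_{{\rm cl},l}(s).
\]
The fields with index $l$ are integrated against periodic weights of size $O(r^{-6})$. By Lemma~\ref{lem:geo}(ii), $L_1(s)=\sum_jF\cdot s_j$ with a vector $F$ that is independent of $N$. Likewise $L_2(s)=\sum_{j\in\Z_N}\sum_{n\in\Z}s_j\cdot\mathsf L_ns_{j+n}$, where $\mathsf L_n$ is independent of $N$ and
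\[
|\mathsf L_n|\le C\int_{r\ge c|n|}r^{-5}\,dx'\le C(1+|n|)^{-3}.
\]
So $L_2$ has a continuous Fourier symbol.

The response of the electrons is described by
\begin{equation}\label{eq:I}
I_N(s,K)=\|K\|_*^2+\int_{X_N}\fb_1:\st_K+\frac12D_N\bigl(\dv(J_K+J_s)\bigr)+\frac12\int_{X_N}f''(\rho_N)(\rho_K-\fj_1\rho_N)^2,
\end{equation}
where $J_s=\alpha^{-1}\fa_1\nabla V$. By \eqref{eq:sigma} and \eqref{eq:JK},
\begin{equation}\label{eq:tight}
\int_{X_N}r\,|J_K+J_s|^2\le C\bigl(\|K\|_*^2+\|s\|^2\bigr).
\end{equation}
Using also \eqref{eq:f}, we see that $I_N$ is a quadratic form in $(s,K)$, bounded uniformly in $N$. For large $N$, (H2) gives
\begin{equation}\label{eq:Icoer}
I_N(s,K)\ge c\|K\|_*^2-C\|s\|^2 .
\end{equation}
The minimum over $K$ is therefore attained. It is a translation invariant quadratic form in $s$, so
\[
\min_KI_N(s,K)=\sum_{k\in B_N}\mathsf I_N(k)[\hat s(k)]
\]
with Hermitian matrices $\mathsf I_N(k)$.

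We need a representation of the Coulomb term. Let $J\in L^2(X_N;\R^3)$ be supported in $\{r\le\varrho\}$, and put $J_j=\mathbf 1_\Sigma J(\cdot+je_1)$. Let $\mathsf d_n(J_i,J_j)$ be the Coulomb interaction in $\R^3$ between $\dv J_i$ and $\dv J_j(\cdot-ne_1)$. The potential of $\dv J_i$ decays like $|x|^{-2}$, and its gradient like $|x|^{-3}$. The sum of its translates by $N\Z e_1$ is the potential on $X_N$. Hence
\begin{equation}\label{eq:dip}
D_N(\dv J)=\sum_{j\in\Z_N}\sum_{n\in\Z}\mathsf d_n(J_j,J_{j+n}),\qquad\|\mathsf d_n\|\le C_\varrho(1+|n|)^{-3}.
\end{equation}

\begin{lemma}\label{lem:symbol}
There is a continuous function $\mathsf I$ with $\max_{k\in B_N}|\mathsf I_N(k)-\mathsf I(k)|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The claim is equivalent to the following: $\mathsf I_N(q_N)$ converges whenever $q_N\in B_N$ converges along a sequence $N\to\infty$.

\emph{1. Truncation.} In \eqref{eq:I}, replace $J_K+J_s$ by its restriction to $\{r\le\varrho\}$. Replace the last integrand by $\mathbf 1_{\{\rho_0>t\}}f''(\rho_0)(\rho_K-\fj_1\rho_0)^2$. By \eqref{eq:tight}, \eqref{eq:JK}, \eqref{eq:f} and Lemma~\ref{lem:ref}, this changes $I_N$ by at most
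\[
C(\varrho^{-1/2}+t^{1/3})\bigl(\|K\|_*^2+\|s\|^2\bigr)
\]
for large $N$. For large $\varrho$ and small $t$, the bound \eqref{eq:Icoer} persists, and $\mathsf I_N$ changes by at most $C(\varrho^{-1/2}+t^{1/3})$. So it suffices to treat the truncated form.

\emph{2. Elimination of $K$.} Let $\mathcal TK=e^{\nu r}(\st_K,J_K)\in L^2(X_N)$. The truncated form is $\|K\|_*^2+\Psi(s,\mathcal TK)$, where $\Psi$ is a translation invariant quadratic form. Its Bloch symbol $\Psi_q$ is a bounded Hermitian form on the complexification of $\mathbb S\times L^2(X_1)$. It is independent of $N$ and norm continuous in $q$. This follows from \eqref{eq:dip} and from the fact that $e^{-\nu r}\fb_1$, $\fj_1\rho_0$ and $\mathbf 1_{\{r\le\varrho\}}J_s$ are convolutions of $s$ with kernels that are summable in $L^2(\Sigma)$.

Let $\mathcal C_N=\mathcal T\mathcal T^*$, and let $\mathcal C_N(q)$ be its Bloch fibres. By the polar decomposition of $\mathcal T$,
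\begin{equation}\label{eq:schur}
\mathsf I_N(q)[z]=\min_{\xi\in L^2(X_1)}\Bigl(\|\xi\|^2+\Psi_q\bigl(z,\mathcal C_N(q)^{1/2}\xi\bigr)\Bigr).
\end{equation}
The form on the right is coercive in $\xi$, uniformly in $N$ and $q$.

\emph{3. Convergence.} For a field $h=(h',h'')$ with values in $\R^{4\times4}_{\rm sym}\times\R^3$, we have $\langle h,\mathcal TK\rangle=\sum_i\langle\ell_i,K\psi_i\rangle$, where
\[
\ell_i=2\mathcal D^*\bigl(e^{\nu r}h'\mathcal D\psi_i\bigr)+2(H-\lambda_i)^{-1}P^\perp\bigl(e^{\nu r}h''\cdot\nabla\psi_i+\dv(e^{\nu r}h''\psi_i)\bigr).
\]
Thus $\langle h,\mathcal C_Nh\rangle=\sum_i\langle\ell_i,(H-\lambda_i)^{-1}P^\perp\ell_i\rangle$. This formula extends to complex $h$ and does not depend on the orthonormal eigenbasis. Insert $h=N^{-1/2}e^{iqx_1}\beta$ and the basis $N^{-1/2}e^{ikx_1}\varphi_{n,k}$. The result is
\[
\langle\beta,\mathcal C_N(q)\beta\rangle=\frac1N\sum_{k\in B_N}\sum_{n=1}^Z\bigl\langle\ell_{n,k,q},(H_{k+q}-\lambda_{n,k})^{-1}P_{k+q}^\perp\,\ell_{n,k,q}\bigr\rangle .
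\]
Here $P_k=\mathbf 1(H_k<\mu)$, and $\ell_{n,k,q}\in H^{-1}(X_1)$ is given by the formula for $\ell_i$ with all operators replaced by their fibres. By Lemma~\ref{lem:ref}(i) and the gap, the inner sum is a bounded form in $\beta\in L^2(X_1)$ that is norm continuous in $(k,q)$. Its Riemann sums converge uniformly. So $\mathcal C_N(q_N)$ converges in norm, and so does its square root. By uniform coercivity, the minima \eqref{eq:schur} converge.
\end{proof}

We define $\frac12\sQ$ as the sum of $\mathsf I$ and the symbol of $L_2$. Then, as $N\to\infty$,
\begin{equation}\label{eq:Q}
\frac12\sum_{k\in B_N}\sQ(k)[\hat s(k)]=L_2(s)+\min_KI_N(s,K)+o(\|s\|^2).
\end{equation}
Put $E^0=N\Ep+L_1(s)+L_2(s)$. Since $N\ge c\e^{-2}$ for rings, Theorem~\ref{thm:exp} is equivalent to
\begin{equation}\label{eq:goal}
E_N(y)=E^0+\min_KI_N(s,K)+o(\e^2).
\end{equation}

\subsection{Splitting of the energy}\label{sec:split}

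Let $y\in\cY_N(\delta)$. Put $\bar V=(\chi^2V)^\Phi$ and $\bar H=-\Delta+v_y+\bar V+f'(\bar\rho)$. Extend $f$ to an even function, and let $\mathcal R(t,d)=f(t+d)-f(t)-f'(t)d$. Completing the square in the Coulomb energy gives, for every state,
\begin{equation}\label{eq:split}
\cE(y,\gamma)=\mu NZ+\Tr\bigl((\bar H-\mu)\gamma\bigr)+\mathcal G+\mathcal N(\rho_\gamma),
\end{equation}
where
\begin{align*}
\mathcal G&=E_{\rm cl}(y)-N\int_\Sigma Vm+\int_\Omega\Bigl(-\frac1{2\alpha}\fa[\nabla(\chi^2V)]+\fj\bigl(f(\chi^2\rho_N)-\chi^2\rho_Nf'(\chi^2\rho_N)\bigr)\Bigr),\\
\mathcal N(\rho)&=\frac12D\bigl(\rho-m_y+\alpha^{-1}\Delta\bar V\bigr)+\int_{\R^3}\mathcal R(\bar\rho,\rho-\bar\rho).
\end{align*}
If an operator $\Pi$ on $L^2(X_N)$ is supported in $\operatorname{supp}\chi$, then \eqref{eq:pull} yields
\begin{equation}\label{eq:lin}
\Tr(\bar H\,\sU\Pi\sU^*)=\Tr(H\Pi)+\mathcal P(\Pi),\qquad\mathcal P(\Pi):=\int_\Omega\bigl(\fb:\st_\Pi+V'\rho_\Pi\bigr),
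\end{equation}
with $V'=(\chi^2-1)V+f'(\chi^2\rho_N)-f'(\rho_0)$.

\begin{lemma}\label{lem:lin}
Let $\Pi,T,K$ be as in Lemma~\ref{lem:Pi}. For $\Pi'=\Pi$ and for $\Pi'=\chi\Pi\chi$,
\[
\mu NZ+\Tr\bigl((H-\mu)\Pi\bigr)+\mathcal P(\Pi')+\mathcal G=E^0+T+\int_{X_N}\fb_1:\st_K+o(1)(T+\e^2).
\]
Moreover,
\begin{equation}\label{eq:Pifar}
\|\st_\Pi\|_{L^1(\far)}+\|\rho_\Pi\|_{L^1\cap L^3(\far)}\le C(T+\e^2).
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:Pifar} follows from Lemma~\ref{lem:Pi} and \eqref{eq:far}. The first two terms on the left add up to $\Tr(HP)+T$. We claim that
\begin{equation}\label{eq:G}
\Tr(HP)+\int_\Omega\fb:\st_N+\mathcal G=E^0+o(\e^2).
\end{equation}
By Lemma~\ref{lem:ref}(ii) and $N\ge c\e^{-2}$, we may replace $\Tr(HP)$, $\st_N$, $\rho_N$ by $N\bar\lambda$, $\st_0$, $\rho_0$. Now insert the expansions of Lemma~\ref{lem:geo}. Outside $\far$, the integrands on the two sides differ by $O(\eta\sigma^2r^{-6})$. This contributes $O(\eta\e^2)$ by \eqref{eq:sigma}. On $\far$, all integrands are $O((\sigma/\eta)^2r^{-6})$ by \eqref{eq:chi}. This contributes $O(\e^{8/3})$ by \eqref{eq:far}. So \eqref{eq:G} holds.

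On $\Omega$ we have $|\fb|\le C\eta$. Also $\|e^{-\nu r}(\mathbf 1_\Omega\fb-\fb_1)\|_{L^2}=o(\e)$. Lemma~\ref{lem:Pi} and \eqref{eq:JK} therefore give
\[
\int_\Omega\fb:\st_\Pi=\int_\Omega\fb:\st_N+\int_{X_N}\fb_1:\st_K+o(1)(T+\e^2).
\]
The potential $V'$ is $o(1)$ on $\far$. Elsewhere it is $O(N^{-l})$ for every $l$, because $f'$ is H\"older continuous. Since $\int\rho_\Pi\le C(N+T)$, its contribution is $o(1)(T+\e^2)$. Finally, $|\st_{\chi\Pi\chi}-\st_\Pi|\le C\mathbf 1_{\far}|\st_\Pi|$, so $\mathcal P(\chi\Pi\chi)-\mathcal P(\Pi)=o(1)(T+\e^2)$.
\end{proof}

The next lemma says that a polarization does not feel the global shape of the ring.

\begin{lemma}\label{lem:coul}
If $J\in L^2(X_N;\R^3)$ has compact support in $\Omega$, then
\[
\bigl|D(\dv\Phi_\#J)-D_N(\dv J)\bigr|\le o(1)\int_{X_N}r|J|^2 .
\]
\end{lemma}

\begin{proof}
Both forms are bounded by $C\|J\|_{L^2}^2$. At the cost of an error $C\varrho^{-1/2}\int r|J|^2$, we may assume that $J$ is supported in $\{r\le\varrho\}$ with $\varrho$ fixed. Split $J$ into its $N$ cell pieces. The image of the $j$-th piece lies within distance $C\varrho$ of $\bar y_j$.

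By \eqref{eq:Y}, two pieces $J_i,J_j$ at cyclic distance $n\ge n_0\gg\varrho/\theta$ have an interaction in the ring of at most $C_\varrho n^{-3}\|J_i\|_{L^2}\|J_j\|_{L^2}$. These pairs contribute at most $C_\varrho n_0^{-2}\|J\|_{L^2}^2$. The same is true for the terms with $|n|\ge n_0$ in \eqref{eq:dip}.

Now let $n<n_0$. On a ball of fixed radius that contains both pieces, $G_j^{-1}\circ\Phi$ is $o(1)$-close to the identity in $C^1$. With a cut-off, it extends to a diffeomorphism of $\R^3$ with the same property. By the variational formula for $D$, transport by this diffeomorphism changes Coulomb energies by a factor $1+o(1)$. By polarization, the interaction of the two pieces differs from the corresponding term in \eqref{eq:dip} by $o(1)(\|J_i\|_{L^2}^2+\|J_j\|_{L^2}^2)$. Let $\e\to0$, then $n_0\to\infty$, and then $\varrho\to\infty$.
\end{proof}

\begin{lemma}\label{lem:nl}
Let $K$ be an excitation and $\Theta\ge\|K\|_*^2+\e^2$. Suppose that $\rho\ge0$ satisfies
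\begin{equation}\label{eq:star}
\rho=\Phi_\#\bigl(\chi^2(\rho_N+\rho_K)\bigr)+\rho',\qquad\|\rho'\|_{L^1\cap L^3}\le C\Theta .
\end{equation}
Put $\mathsf h=\sqrt\rho-\sqrt{\bar\rho}$. Then:
\begin{enumerate}
\item[(i)] $\|\mathsf h\|_{L^2\cap L^6}\le C\Theta^{1/2}$ and $\mathcal N(\rho)\ge-C\bigl(\|\mathsf h\|_{L^2}^2+\|\mathsf h\|_{L^2}^{5/3}\Theta^{1/2}\bigr)$.
\item[(ii)] As $\Theta\to0$,
\[
\|K\|_*^2+\int_{X_N}\fb_1:\st_K+\mathcal N(\rho)=I_N(s,K)+o(\Theta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho-\bar\rho=d^\Phi+\rho'$ with $d=\chi^2\fj^{-1}(\rho_K-(\fj-1)\rho_N)$. Let $d_1=\rho_K-\fj_1\rho_N$ and $w=\sqrt{\rho_{KK^*}}+\sigma\sqrt{\rho_N}$. By \eqref{eq:sob}, \eqref{eq:JK} and \eqref{eq:sigma},
\[
|d|\le C\chi^2\sqrt{\rho_N}\,w,\qquad|d_1|\le C\sqrt{\rho_N}\,w,\qquad\|w\|_{L^2\cap L^6}\le C\Theta^{1/2}.
\]
From \eqref{eq:f} we get, for $t>0$ and $z\in\R$,
\begin{equation}\label{eq:R}
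|\mathcal R(t,z)|\le C\min\{|z|^{4/3},\,t^{-2/3}z^2\},\qquad|\partial_z\mathcal R(t,z)|\le C|z|^{1/3}.
\end{equation}
The bounds that do not involve $t$ also hold for $t=0$.

\emph{1. Proof of (i).} Since $|\mathsf h|\max\{|\mathsf h|,\sqrt{\bar\rho}\}\le|\rho-\bar\rho|$, we have $|\mathsf h|\le Cw^\Phi+|\rho'|^{1/2}$. This proves the first bound. Distinguishing the cases $|\mathsf h|\le\sqrt{\bar\rho}$ and $|\mathsf h|>\sqrt{\bar\rho}$ in \eqref{eq:R}, we find $|\mathcal R(\bar\rho,\rho-\bar\rho)|\le C(\mathsf h^2+|\mathsf h|^{8/3})$. The second bound follows from $D\ge0$ and $\int|\mathsf h|^{8/3}\le\|\mathsf h\|_{L^2}^{5/3}\|\mathsf h\|_{L^6}$.

\emph{2. The Coulomb term.} By \eqref{eq:pull}, \eqref{eq:JK} and $-\Delta V=\alpha(\rho_0-m)$,
\begin{equation}\label{eq:res}
\rho-m_y+\alpha^{-1}\Delta\bar V=\Phi_\#(\dv J+h)+\rho',
\end{equation}
where
\begin{align*}
J&=\chi^2J_K+\alpha^{-1}\bigl(\chi^2(\fa-{\rm Id})\nabla V+V\fa\nabla\chi^2\bigr),\\
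h&=\nabla\chi^2\cdot(\alpha^{-1}\nabla V-J_K)+\chi^2(\rho_N-\rho_0).
\end{align*}
By \eqref{eq:chi} and \eqref{eq:far} with $l=24/5$,
\[
\int|\nabla\chi^2\cdot\nabla V|^{6/5}\le C\int_{\far}(\sigma/\eta)^2r^{-24/5}\le C\e^{28/15}.
\]
So this term has $L^{6/5}$-norm $O(\e^{14/9})$. Further,
\[
\|\nabla\chi^2\cdot J_K\|_{L^{6/5}}\le\|e^{-\nu r}\nabla\chi^2\|_{L^3}\|e^{\nu r}J_K\|_{L^2}=o(1)\|K\|_* .
\]
Hence $\Phi_\#h+\rho'$ is $o(\Theta^{1/2})$ in $L^{6/5}$.

Next, $\|\chi^2(\fa-{\rm Id}-\fa_1)\nabla V\|_{L^2}\le C\eta\e$, and $\|V\nabla\chi^2\|_{L^2}\le C\e^{4/3}$ by \eqref{eq:far}. So $J=\chi^2(J_K+J_s)+o(\e)$ in $L^2$. We apply Lemma~\ref{lem:coul} to $\chi^2(J_K+J_s)$ and then remove the factor $\chi^2$ by \eqref{eq:tight}. This gives
\[
D\bigl(\rho-m_y+\alpha^{-1}\Delta\bar V\bigr)=D_N\bigl(\dv(J_K+J_s)\bigr)+o(\Theta).
\]

\emph{3. The exchange-correlation term.} By \eqref{eq:R} and H\"older's inequality, dropping $\rho'$ changes $\int\mathcal R(\bar\rho,d^\Phi+\rho')$ by at most
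\[
C\bigl(\|d\|_{L^2}+\|\rho'\|_{L^2}\bigr)^{1/3}\|\rho'\|_{L^{6/5}}\le C\Theta^{7/6}.
\]
It remains to compare $\mathbf 1_\Omega\,\fj\,\mathcal R(\chi^2\rho_N,d)$ with $\frac12f''(\rho_N)d_1^2$ on $X_N$. Both functions are bounded by $C\rho_N^{1/3}w^2$. Fix $t,t'>0$.

The set $\{\rho_N\le t\}$ contributes at most $Ct^{1/3}\Theta$, and it contains $\far$ when $\e$ is small. The set $\{w>t'\}$ contributes at most $Ct'^{-4}\Theta^3$. On the remaining set, $\chi=1$, $|d-d_1|\le C\eta w$ and $|d|\le Ct'$. Since $f''$ is uniformly continuous on compact subsets of $(0,\infty)$, the two functions differ there by at most $tw^2$, provided $t'$ and $\e$ are small in terms of $t$. As $t$ is arbitrary, the total error is $o(\Theta)$.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:low}

We prove the inequality ``$\ge$'' in \eqref{eq:goal}. Let $\gamma$ be admissible in \eqref{eq:EN}. We may assume that
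\begin{equation}\label{eq:ass}
\cE(y,\gamma)\le E^0+\min_KI_N(s,K)+\e^2\le E^0+C\e^2 .
\end{equation}
Let $\chi_1=\chi^\Phi$ and $\chi_2=(1-\chi_1^2)^{1/2}$. Both are smooth on $\R^3$. Define
\[
\Pi=\sU^*\chi_1\gamma\chi_1\sU,\qquad T_{\rm out}=\Tr\bigl((1-\Delta)\chi_2\gamma\chi_2\bigr).
\]
We extend $\Pi$ by zero to $L^2(X_N)$, so that $0\le\Pi\le1$. Let $T$ and $K$ be as in Lemma~\ref{lem:Pi}, and put $\Theta=T+T_{\rm out}+\e^2$. Then $\rho_\gamma=\Phi_\#\rho_\Pi+\chi_2^2\rho_\gamma$, and
\[
\rho_\Pi-\chi^2(\rho_N+\rho_K)=\tilde\chi^2\rho_\Pi+\chi^2(\rho_\Pi-\rho_N-\rho_K).
\]
By \eqref{eq:sob}, \eqref{eq:Pifar} and Lemma~\ref{lem:Pi}, the density $\rho_\gamma$ satisfies \eqref{eq:star}.

On the support of $\chi_2$ we have $v_y=0$ and $\bar V+f'(\bar\rho)=o(1)$. Since $\mu<0$, it follows that $\Tr((\bar H-\mu)\chi_2\gamma\chi_2)\ge cT_{\rm out}$. The error in the IMS formula is $o(1)\Theta$ by \eqref{eq:chi} and \eqref{eq:Pifar}. Hence \eqref{eq:split}, \eqref{eq:lin} and Lemma~\ref{lem:lin} give
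\begin{equation}\label{eq:low}
\cE(y,\gamma)\ge E^0+T+cT_{\rm out}+\int_{X_N}\fb_1:\st_K+\mathcal N(\rho_\gamma)-o(1)\Theta .
\end{equation}
The integral is bounded in modulus by $C\e\|K\|_*\le\frac12T+C\e^2$.

If $f=0$, then $\mathcal N\ge0$, and \eqref{eq:ass} yields $\Theta\le C\e^2$ at once. Otherwise, Lemma~\ref{lem:nl}(i) gives $\mathcal N\ge-C(\delta_0^2+\delta_0^{5/3}\Theta^{1/2})$, and so $\Theta\le C(\delta_0^2+\e^2)$. In both cases $\Theta$ is small, and Lemma~\ref{lem:nl}(ii) turns \eqref{eq:low} into
\begin{equation}\label{eq:low2}
\cE(y,\gamma)\ge E^0+I_N(s,K)+(T-\|K\|_*^2)+cT_{\rm out}-o(\Theta).
\end{equation}
By \eqref{eq:Icoer} and $T\ge\|K\|_*^2$, the right-hand side is at least $E^0+c\Theta-C\e^2-o(\Theta)$. We fix $\delta_0$ so small that the last term can be absorbed when $\e$ is small. Then \eqref{eq:ass} gives
\begin{equation}\label{eq:apriori}
\Theta\le C\e^2,\qquad\|\sqrt{\rho_\gamma}-\sqrt{\bar\rho}\|_{L^2}\le C\e .
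\end{equation}
The error in \eqref{eq:low2} is therefore $o(\e^2)$, which proves the lower bound.

\subsection{Proof of the upper bound}\label{sec:up}

Let $K_0$ minimize $I_N(s,\cdot)$. Then $\|K_0\|_*\le C\e$ by \eqref{eq:Icoer}. Set
\[
\Pi=(P+K_0)(P-K_0^*K_0)(P+K_0^*).
\]
This operator is nonnegative and has the same nonzero spectrum as $P-(K_0^*K_0)^2$. So $0\le\Pi\le1$ and $0\le NZ-\Tr\Pi\le C\e^4$. In the notation of Lemma~\ref{lem:Pi} and its proof,
\[
S_-=K_0^*K_0,\qquad S_+\le K_0K_0^*,\qquad K=K_0-K_0K_0^*K_0 .
\]
Thus $T\le\|K_0\|_*^2$ and $\|K-K_0\|_*\le C\e^3$.

Cutting off with $\chi$ leaves the charge deficit
\[
n_{\rm out}=NZ-\Tr(\chi\Pi\chi)=\int\tilde\chi^2\rho_\Pi+O(\e^4),
\]
and $0\le n_{\rm out}\le C\e^2$ by \eqref{eq:Pifar}. Choose a normalized real function $\phi_0\in C_c^\infty(\R^3)$, supported outside the bounded set $\Phi(\Omega)$, with $\|\nabla\phi_0\|_{L^2}^2\le\e$. Then
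\[
\gamma=\sU\chi\Pi\chi\sU^*+n_{\rm out}|\phi_0\rangle\langle\phi_0|
\]
is a state. Its density satisfies \eqref{eq:star} with $\Theta=C\e^2$. By Lemma~\ref{lem:nl}(i), it is admissible in \eqref{eq:EN}.

The second summand of $\gamma$ contributes $|\mu|n_{\rm out}+o(\e^2)$ to $\Tr((\bar H-\mu)\gamma)$. The cut-off compensates for this cost. Indeed, $H-\mu\ge|\mu|-o(1)$ on functions supported in $\far$, so the IMS formula on $X_N$ gives
\[
\Tr\bigl((H-\mu)\chi\Pi\chi\bigr)+|\mu|n_{\rm out}\le\Tr\bigl((H-\mu)\Pi\bigr)+o(\e^2).
\]
Now \eqref{eq:split}, \eqref{eq:lin} and Lemmas~\ref{lem:lin} and~\ref{lem:nl} yield
\[
\cE(y,\gamma)\le E^0+I_N(s,K)+T-\|K\|_*^2+o(\e^2)\le E^0+I_N(s,K_0)+o(\e^2).
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:exp}.\qed

\subsection{Passage to the rod}

For $z\in\mathbb S^N$ we define $\tilde z(t)=Nz_{\lfloor Nt\rfloor}$ on $\mathbb T$, so that $\|\tilde z\|_{L^2}^2=N\|z\|^2$. Let $q_N(s,z)=\sum_k\overline{\hat s(k)}\cdot\sQ(k)\hat z(k)$. We use two facts.

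First, if $\tilde s^N\rightharpoonup\tilde s$ weakly and $\tilde z^N\to\tilde z$ strongly in $L^2$, then
\begin{equation}\label{eq:four}
Nq_N(s^N,z^N)\to\int_0^1\tilde s\cdot\sQ(0)\tilde z\,dt .
\end{equation}
By uniform approximation, it suffices to check this for a trigonometric polynomial $\sQ$. In that case it follows from the continuity of translations in $L^2$.

Second, suppose that $\tilde s^N$ is bounded in $L^2$, and solve \eqref{eq:rec} for $0\le j<N$ with $\bar y_0/N$ bounded. Then the interpolants of $(\bar y_j/N,R_j)$ are bounded in $H^1$. Moreover $\max|b_j|\to0$ and $\sum|A_j|^2\to0$. Hence a subsequence converges uniformly, and its limit satisfies
\begin{equation}\label{eq:ode}
\tilde y'=Re_1,\qquad R'=RA,\qquad A=\text{the weak limit of }\tilde A^N .
\end{equation}

\begin{lemma}\label{lem:close}
Let $(\tilde y,R)\in\mathcal A$ with $\theta(\tilde y)>\theta$. Let $z^N\in\mathbb S^N$ be such that $\tilde z^N$ is bounded in $L^2$ and its skew-symmetric component converges weakly to $R^TR'$. Then for large $N$ there are rings $y^N\in\cY_N(\delta)$ that converge to $(\tilde y,R)$ and whose strains satisfy $\sqrt N\|s^N-z^N\|\to0$.
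\end{lemma}

\begin{proof}
Let ${\rm End}(A)\in\R^3\times{\rm SO}(3)$ be the value at $t=1$ of the solution of the differential equations in \eqref{eq:ode} with initial value $(\tilde y(0),R(0))$. Its derivative at $R^TR'$, in the direction of the skew field with axial vector $R^Tw$, is
\[
\Bigl(\int_0^1w(t)\times(\tilde y(1)-\tilde y(t))\,dt,\ \int_0^1w(t)\,dt\Bigr).
\]
If $(a,a')\in\R^6$ annihilates the range, then $a'+(\tilde y(1)-\tilde y(t))\times a=0$ for all $t$. So $\tilde y'\times a=0$. A closed curve is not straight, and hence $a=a'=0$. We can thus choose smooth skew fields $A^1,\dots,A^6$ such that $\lambda\mapsto{\rm End}(R^TR'+\sum\lambda_lA^l)$ is a local diffeomorphism at $0\in\R^6$.

Add $N^{-1}\sum\lambda_lA^l(j/N)$ to the skew component of $z_j^N$, and solve \eqref{eq:rec} starting from $(N\tilde y(0),R(0))$. The end point $(\bar y_N/N,R_N)$ is continuous in $\lambda$. By \eqref{eq:ode}, it converges locally uniformly to the map above. Brouwer's theorem gives $\lambda^N\to0$ for which the end point equals the starting point. The resulting closed wires converge to $(\tilde y,R)$, and their increments $\bar y_{j+1}-\bar y_j$ converge uniformly to $\tilde y'$. Since $\theta(\tilde y)>\theta$, they satisfy \eqref{eq:Y} for large $N$.
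\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gamma}]
By continuity, $\sQ$ is uniformly positive definite. So \eqref{eq:coer} follows from \eqref{eq:exp}. If $N(E_N(y^N)-N\Ep)\le C$, then $\tilde s^N$ is bounded in $L^2$. Part (i) follows from \eqref{eq:ode} and \eqref{eq:Y}. Moreover, whenever $\tilde s^N$ is bounded in $L^2$,
\[
N\bigl(E_N(y^N)-N\Ep\bigr)-\tfrac12Nq_N(s^N,s^N)\to0 .
\]

For (ii), we may pass to a subsequence with bounded energy and $\tilde s^N\rightharpoonup\tilde s=(R^TR',b,u)$. Let $z_j^N=\int_{j/N}^{(j+1)/N}\tilde s\,dt$, so that $\tilde z^N\to\tilde s$ strongly. By positivity and \eqref{eq:four},
\[
Nq_N(s^N,s^N)\ge2Nq_N(s^N,z^N)-Nq_N(z^N,z^N)\to\int_0^1\sQ(0)[\tilde s]\,dt\ge\int_0^1Q^{\rm rel}(R^TR')\,dt .
\]

For (iii), let $(b,u)$ be the minimizer in \eqref{eq:rel} for $A=R^TR'$. It depends linearly on $A$, so $\tilde s=(A,b,u)\in L^2$. Define $z^N$ as before and apply Lemma~\ref{lem:close}. Then $\tilde s^N\to\tilde s$ strongly, and \eqref{eq:four} completes the proof.
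\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For fixed $N$, the function $E_N$ is continuous on $\cY_N(\delta)$. Indeed, by \eqref{eq:apriori}, almost minimizing states have bounded kinetic energy and remain admissible for all nearby $y$. On such states, $\cE(\cdot,\gamma)$ is equicontinuous. Since $\cY_N(\delta)$ is compact modulo translations, the minimum is attained.

By Fenchel's theorem and the Cauchy--Schwarz inequality, $E_{\rm rod}\ge2\pi^2B$. Equality holds exactly for untwisted circles bent in a softest direction. Circles have $\theta(\tilde y)=2/\pi>\theta$. Theorem~\ref{thm:Gamma} therefore gives the convergence of minima and minimizers. For large $N$, both constraints in \eqref{eq:Y} are then strict for $i-j\notin N\Z$. So the minimizers are interior points of $\cY_N(\delta)$.
\end{proof}

\section{Polar wires and the necessity of the assumptions}\label{sec:pol}

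\subsection{Instability under twisting}

Let $\mathsf J_i$ be the generator of rotations about $e_i$. For $n\in\Z$, put $\kappa=2\pi/N$, $\tau=2\pi n/N$ and
\[
R(t)=e^{t\kappa\mathsf J_3}e^{t\tau\mathsf J_1},\qquad\bar y(t)=\int_0^tR(t')e_1\,dt',\qquad0\le t\le N .
\]
The \emph{twisted circle} $y^{N,n}$ is the ring with $\bar y_j=\bar y(j)$, $R_j=R(j)$ and $u_j=0$. Its strain satisfies $\e^2=O(1/N)$, and it belongs to $\cY_N(\delta)$ for large $N$.

\begin{thm}\label{thm:polar}
Assume (H1) and $p\ne0$. There is a constant $C_0$ such that for every $n\ge1$, and for one choice of the sign,
\[
\limsup_{N\to\infty}\frac N{\log N}\bigl(E_N(y^{N,\pm n})-N\Ep\bigr)\le C_0-\frac\pi2\,\alpha|p|^2n^2 .
\]
\end{thm}

The mechanism is that parallel dipoles placed side by side repel each other, so twisting lowers their energy. A related effect was predicted for polar liquid crystals in \cite{Kha}.

\begin{thm}\label{thm:nec}
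Assume (H1) and (H2). Then \eqref{eq:coer} holds for some $c,\delta>0$ if and only if $p=0$, $F=0$ and $\sQ(k)>0$ for every $k$.
\end{thm}

Consequently, for a wire with (H1) and (H2), the coercivity \eqref{eq:coer} alone implies the rod theory of Theorem~\ref{thm:Gamma}.

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Let $n\ne0$ be fixed. The constants in $O(\cdot)$ may depend on $n$.

\emph{1. Coordinates.} Let $\Phi_0(x)=\bar y(x_1)+R(x_1)(0,x')$. Write $\xi=x_2\cos\tau x_1-x_3\sin\tau x_1$ and $\partial_\vartheta=x_2\partial_3-x_3\partial_2$. For this map,
\begin{equation}\label{eq:tube}
\fj=1-\kappa\xi,\qquad\fa[\nabla w]=\fj^{-1}(\partial_1w-\tau\partial_\vartheta w)^2+\fj|\nabla'w|^2 .
\end{equation}
In place of \eqref{eq:Phi} we use $\Phi=\Phi_0+\sum_j\zeta_j(G_j-\Phi_0)$. This map is rigid near the nuclei and equals $\Phi_0$ for large $r$. Let $\eta>0$ now be a small constant depending on $n$, and put $\Omega=\{|x'|<3\eta N\}$. Let $\chi$ be a smooth function of $|x'|/N$ that equals $1$ for $|x'|\le\eta N$ and vanishes for $|x'|\ge2\eta N$. For large $N$, $\Phi$ is a diffeomorphism on $\Omega$ with $\nabla\Phi$ close to ${\rm SO}(3)$. With $\bar V$ and $\bar\rho$ defined through this $\Phi$ and $\chi$, the identities \eqref{eq:split}, \eqref{eq:lin} and \eqref{eq:res} remain valid.

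We use the state $\gamma=\sU\chi P\chi\sU^*+n_{\rm out}|\phi_0\rangle\langle\phi_0|$ as in Section~\ref{sec:up}, where now $n_{\rm out}=O(e^{-cN})$. It is admissible in \eqref{eq:EN}. Indeed, on $\{|x_1-j|\le\frac12,\ r\le N^{1/4}\}$, both the present map and \eqref{eq:Phi} are within $O(r^2/N)$ of $G_j$, and their Jacobians are $1+O(r/N)$. Since $\sqrt{\rho_N}+|\nabla\sqrt{\rho_N}|\le Ce^{-\nu r}$, the distance in \eqref{eq:EN} is $O(N^{-1/2})$.

\emph{2. Terms of first order.} Let $A(t)=R^TR'(t)$. In the cell $|x_1-j|\le\frac12$, each of $\fj-1$, $\fa-{\rm Id}$ and $\fb$ is the sum of a term linear in $A(j)$ and a remainder $O(r^2/N^2)$. The linear term has periodic coefficients of size $O(r)$. The strain $s_j$ is also linear in $A(j)$ up to $O(N^{-2})$. Moreover, $\sum_jA(j)=2\pi n\mathsf J_1$ for $N>|n|$, because the bending part oscillates.

All weights in \eqref{eq:split} and \eqref{eq:lin} decay exponentially, except for the one in the field energy, which is $O(r^{-4})$. So the terms of first order add up to $\lambda n+O(1/N)$, where $\lambda$ does not depend on $n$. We choose the sign of $n$ so that $\lambda n\le0$. Remainders with exponentially decaying weights contribute $O(1/N)$. By \eqref{eq:R}, so does $\int\mathcal R(\bar\rho,\rho_\gamma-\bar\rho)$.

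\emph{3. The field energy.} The region $|x'|\ge\eta N$ contributes $O(N^3\cdot N^{-4})$. In the rest of $\Omega$, \eqref{eq:tube} and Lemma~\ref{lem:ref}(iii) show that $\fa[\nabla V]$, less its terms of order zero and one, equals
\[
\tau^2(\partial_\vartheta\langle V\rangle)^2+O(N^{-2}r^{-3}+N^{-3}r^{-1}).
\]
The error term has integral $O(1/N)$, and
\[
\int_{|x'|\le\eta N}(\partial_\vartheta\langle V\rangle)^2\,dx'=\frac{\alpha^2|p|^2}{4\pi}\log N+O(1).
\]
Multiplying by $-N\tau^2/(2\alpha)$, we obtain
\[
\cE(y^{N,n},\gamma)-N\Ep\le-\frac\pi2\alpha|p|^2n^2\frac{\log N}N+\frac12D\bigl(\rho_\gamma-m_y+\alpha^{-1}\Delta\bar V\bigr)+O\Bigl(\frac1N\Bigr).
\]

\emph{4. The residual charge.} We use \eqref{eq:res} with $K=0$. Both $\|\nabla\chi^2\cdot\nabla V\|_{L^{6/5}}$ and $\|V\nabla\chi^2\|_{L^2}$ are $O(N^{-1/2})$. By \eqref{eq:tube},
\[
(\fa-{\rm Id})\nabla V=-\tau(\partial_\vartheta\langle V\rangle)e_1-\kappa\xi\nabla\langle V\rangle+O(N^{-1}r^{-2}+N^{-2}).
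\]
The error term is $O(N^{-1/2})$ in $L^2(\Omega)$. The field $\chi^2(\partial_\vartheta\langle V\rangle)e_1$ does not depend on $x_1$, so it is divergence free and can be dropped. The remaining field satisfies
\[
\|\chi^2\kappa\xi\nabla\langle V\rangle\|_{L^2}^2\le\kappa^2N\int_{|x'|\le N}|x'|^2|\nabla\langle V\rangle|^2\,dx'\le C\frac{\log N}N,
\]
with $C$ independent of $n$. Hence the Coulomb term in Step 3 is at most $C_0N^{-1}\log N+O(1/N)$, with $C_0$ independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Sufficiency is part of Theorem~\ref{thm:Gamma}. Assume \eqref{eq:coer}. Theorem~\ref{thm:polar} with large $n$ shows that $p=0$. So \eqref{eq:exp} is available.

Let $(\tilde y,R)$ be a possibly twisted circle, and let $b,u$ be constants. Apply Lemma~\ref{lem:close} to the cell integrals of $\tilde s=(R^TR',b,u)$. Then \eqref{eq:exp} and \eqref{eq:coer} give $F\cdot\int_0^1\tilde s\,dt\ge0$. The integral of $R^TR'$ takes the values $\pm2\pi\mathsf J_2$ and $\pm2\pi\mathsf J_3$ on untwisted circles, and $\pm2\pi\mathsf J_1$ on circles twisted once. Since $b$ and $u$ are arbitrary, $F=0$.

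Finally, let $k\in(0,\pi)$, choose $k_N\in B_N$ with $k_N\to k$, and let $z$ be a complex strain. Put $z^0=(2\pi\mathsf J_3,0,0)$ and apply Lemma~\ref{lem:close} to
\[
z_j^N=N^{-1}\bigl(z^0+\operatorname{Re}(e^{ik_Nj}z)\bigr).
\]
In the limit, \eqref{eq:exp} and \eqref{eq:coer} give
\[
\sQ(0)[z^0]+\tfrac12\sQ(k)[z]\ge2c\bigl(|z^0|^2+\tfrac12|z|^2\bigr).
\]
Scaling $z$ shows that $\sQ(k)\ge2c$. By symmetry and continuity, this holds for all $k$.
\end{proof}

\end{document}
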